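\documentclass{amsart}

\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Few sums and products along a graph, without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alon, Ruzsa and Solymosi disproved the conjecture of Erd\H{o}s and
Szemer\'edi on sums and products of integers along the edges of a graph.
We give a simpler proof of their theorem, which uses no sieve and no
information about primes. It also removes the logarithmic factors: we obtain
$m$ integers and a graph with $\Omega(m^{5/3})$ edges along which there are
$O(m^{4/3})$ sums and products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sum-product problems}
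For a finite set of numbers $\A$, write
$$\A+\A=\{a+b : a,b\in\A\},\qquad \A\A=\{ab : a,b\in\A\}.$$
Erd\H{o}s and Szemer\'edi predicted that for integers one of these two sets
is always nearly as large as possible.

\begin{conjecture}\label{classical}\cite{ES}
If $\eps>0$ and $\A$ is a sufficiently large finite set of integers, then
$$\max(|\A+\A|,|\A\A|)\geq|\A|^{2-\eps}.$$
\end{conjecture}

The analogue for real numbers was recently disproved by Bloom, Sawin,
Schildkraut and Zhelezov \cite{BSSZ}. Our subject is a stronger conjecture
about integers, in which only some of the pairs are used. If $G$ is a graph
with vertex set $\A$, put
$$\A+_G\A=\{a+b : \{a,b\}\in E(G)\},\qquad
\A\cdot_G\A=\{ab : \{a,b\}\in E(G)\}.$$

\begin{conjecture}\label{strong}\cite{ES}
Let $c,\eps>0$ and let $n$ be sufficiently large. If $\A$ is a set of $n$
positive integers and $G_n$ is a graph on $\A$ with at least $n^{1+c}$ edges,
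then
$$|\A+_{G_n}\A|+|\A\cdot_{G_n}\A|\geq n^{1+c-\eps}.$$
\end{conjecture}

Alon, Ruzsa and Solymosi \cite[Theorem 3]{ARS} showed that this is false.
For arbitrarily large $m$ they found $m$ integers and a graph on them with
$\Omega(m^{5/3}/\log^{1/3}m)$ edges and only $O((m\log m)^{4/3})$ sums and
products. (The symbols $O$ and $\Omega$ denote upper and lower bounds up to
positive constant factors.) They also gave counterexamples for every $0<c<1$
\cite[Theorem 4]{ARS}. Lower bounds for the problem can be found in
\cite{AABL,ARS,ARS2,RN}.

The edges in \cite{ARS} join $uw/v$ to $zv/w$, so that $v$ and $w$ cancel in
the product. We keep this idea. The number theory in their proof is there to
make different parameters give different vertices. For this, $u$ and $z$ are
required to have no small prime factor, and such integers must then be
counted. In the sequel \cite{ARS2}, which treats real numbers, all the
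parameters are primes (see also \cite[Section 4]{RN}). That version needs a
count of primes and loses further logarithms.

We observe that no arithmetic condition on $u$ and $z$ is needed. For a fixed
fraction $w/v$, our bound on the number of sums depends on the length of the
interval containing $u$ and $z$, but not on its position. So we may move the
interval far from the origin, and then the vertices are distinct simply
because of their sizes. A short interval around a large number is used for
the same purpose in \cite[Sections 2 and 4]{BSSZ}, in a number field version
of an example of Balog and Wooley \cite{BW}.

Theorems \ref{main} and \ref{allc} below contain the two theorems of
\cite{ARS} mentioned above, with the logarithms removed. The proofs use no
result from the literature.

\section{Products}

Our graph is a disjoint union of complete bipartite graphs, whose vertex
classes are dilates of a single interval.

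\begin{theorem}\label{main}
For every positive integer $k$ there is a set $\A$ of $m=2k^3$ positive
integers and a graph $G_m$ on $\A$ with $k^5=\Omega(m^{5/3})$ edges such that
$$|\A+_{G_m}\A|+|\A\cdot_{G_m}\A|\leq 33k^4=O(m^{4/3}).$$
\end{theorem}

\noindent{\em Proof:}
Let $q=\lceil 3\sqrt{k}\,\rceil$, so that $9k\leq q^2\leq 16k$. At most
$\sum_{d\geq2}(q/d)^2<2q^2/3$ pairs $(v,w)\in\{1,\dots,q\}^2$ have a common
factor, so there are more than $3k$ reduced fractions $w/v$ with
$1\leq v,w\leq q$. Apart from $1$ they come in reciprocal pairs. Hence we can
choose a set $T$ of $k$ of them, all greater than $1$.

Let $\ell$ be a positive integer and put
$$I=\{N+1,\dots,N+\ell\}.$$
The $2k$ numbers $t$ and $t^{-1}$ $(t\in T)$ are distinct, while all ratios of
elements of $I$ tend to $1$ as $N\to\infty$. So we can fix a positive integer
$N$ for which the $2k$ dilates $tI$ and $t^{-1}I$ are pairwise disjoint. Let
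$\A$ be their union, and for each $t\in T$ join every element of $tI$ to every
element of $t^{-1}I$.

An edge thus joins $t(N+x)$ to $t^{-1}(N+y)$, where $t=w/v\in T$ and
$1\leq x,y\leq\ell$. Its product is $(N+x)(N+y)$, which takes at most $\ell^2$
values. Its sum is
$$N(t+t^{-1})+\frac{w^2x+v^2y}{vw},$$
which for each $t$ takes at most $2q^2\ell\leq32k\ell$ values, since
$w^2x+v^2y$ is a positive integer not exceeding $2q^2\ell$. Multiplying $\A$
by $q!$ makes its elements positive integers and changes none of these
counts. For any positive integers $k$ and $\ell$ we therefore have a graph with
\begin{equation}\label{counts}
2k\ell\text{ vertices},\qquad k\ell^2\text{ edges},\qquad
\text{at most }32k^2\ell+\ell^2\text{ sums and products}.
\end{equation}
Take $\ell=k^2$. \qed

\medskip
Other values of $k$ and $\ell$ refute Conjecture \ref{strong} at every
density. As in \cite{ARS2}, we reach the sparser graphs by adding isolated
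vertices.

\begin{theorem}\label{allc}
Let $0<c<1$ and $\delta=\min\{1-c,(1+c)/5\}$. For every sufficiently large $n$
there is a set $\A$ of $n$ positive integers and a graph $H_n$ on $\A$ with at
least $n^{1+c}$ edges such that
$$|\A+_{H_n}\A|+|\A\cdot_{H_n}\A|=O(n^{1+c-\delta}).$$
\end{theorem}

\noindent{\em Proof:}
Use (\ref{counts}) with $k=\lfloor n^{\delta}/16\rfloor$ and
$\ell=\bigl\lceil\sqrt{n^{1+c}/k}\,\bigr\rceil$. There are
$k\ell^2\geq n^{1+c}$ edges. Since $\delta\leq1-c$, the number of vertices is
$$2k\ell\leq4\sqrt{kn^{1+c}}\leq n^{(1+c+\delta)/2}\leq n,$$
and we bring it up to $n$ by adding new positive integers as isolated
vertices. Since $5\delta\leq1+c$, we have
$\ell^2\geq n^{1+c-\delta}\geq n^{4\delta}\geq k^4$. Hence there are at most
$33\ell^2=O(n^{1+c-\delta})$ sums and products. \qed

\medskip
The proof of \cite[Theorem 4]{ARS} gives, up to logarithmic factors,
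$\delta=1-c$ for $c>2/3$ and $\delta=c/2$ for $c\leq2/3$. The second value was
raised to $(1+c)/5$ in \cite{ARS2}, again up to logarithmic factors. Theorem
\ref{allc} attains the better exponent throughout the range.

\section{Remarks}

Even the count of fractions in the proof of Theorem \ref{main} is needed only
for the value of the exponent. If we take $T=\{2,\dots,k+1\}$, $q=k+1$ and
$\ell=k^3$, the same argument gives $2k^4$ vertices, $k^7$ edges and
$2kq^2\ell+\ell^2=O(k^6)$ sums and products. This already contradicts
Conjecture \ref{strong}, for instance at $c=2/3$.

The real example of \cite{ARS2} simplifies in the same way. In the proof of
Theorem \ref{main}, use the dilates $t^{1/2}I$ and $t^{-1/2}I$. The products
are unchanged, and the sums become
$$N(t^{1/2}+t^{-1/2})+\frac{wx+vy}{\sqrt{vw}},$$
so there are at most $2kq\ell\leq8k^{3/2}\ell$ of them. Taking $k$ to be a
square and $\ell=k^{3/2}$, we get $m=2k^{5/2}$ real numbers and a graph with
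$\Omega(m^{8/5})$ edges and $O(m^{6/5})$ sums and products. These are the
exponents of \cite{ARS2}, now without logarithmic factors.

\begin{thebibliography}{9}

\bibitem{AABL} N. Alon, O. Angel, I. Benjamini and E. Lubetzky,
{\em Sums and products along sparse graphs},
Israel J. Math. 188 (2012), 353--384.

\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi,
{\em Sums, products, and ratios along the edges of a graph},
Publ. Mat. 64 (2020), 143--155; arXiv:1802.06405.

\bibitem{ARS2} N. Alon, I. Ruzsa and J. Solymosi,
{\em On sums and products along the edges, II}, arXiv:2007.12970.

\bibitem{BW} A. Balog and T. D. Wooley,
{\em A low-energy decomposition theorem},
Q. J. Math. 68 (2017), 207--226.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov,
{\em The sum-product conjecture is false for real numbers},
arXiv:2605.28781 (2026).

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi,
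{\em On sums and products of integers},
Studies in Pure Mathematics, Birkh\"auser, Basel (1983), 213--218.

\bibitem{RN} O. Roche-Newton,
{\em Sums, products, and dilates on sparse graphs},
SIAM J. Discrete Math. 35 (2021), 194--204; arXiv:2010.02050.

\end{thebibliography}

\end{document}
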